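\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremprime}{Theorem 1.1$'$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\bD}{\bar{\mathcal D}}
\newcommand{\bM}{\bar M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\supp}{supp}
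\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Longer confinement times for almost circular vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many vortices of size $\eps$ in a planar ideal fluid, each of them circular up to an energy defect $O(\eps^\beta)$. For every $\beta>0$ we prove that their supports stay small for a time at least of order $\eps^{-\min(\beta,2)}$, provided that their centers keep away from each other and from the boundary. The earlier result of Meyer requires $\beta>\frac23$ and gives times below $\eps^{-\min(\beta,2)/2}$. For vortex patches we reach times up to $\eps^{-10/3}$, and for two vortices in the plane times up to $\eps^{-4}$. The main step is an averaging estimate which includes the vortex cores and needs no regularity of the vorticity.
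\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the plane or a smooth, bounded and simply connected planar domain. The vorticity of an ideal fluid in $\Omega$ solves
\begin{equation}\label{euler}
\de_t\omega+u\cdot\nabla\omega=0,\qquad u(x)=\nabla^\perp\int_\Omega G(x,y)\omega(y)\dd y,\qquad \nabla^\perp=(\de_2,-\de_1).
\end{equation}
Here $G(x,y)=\Gamma(x-y)+\gamma(x,y)$ is the Dirichlet Green's function, $\Gamma(z)=-\frac1{2\pi}\log|z|$, and $\gamma=0$ if $\Omega=\R^2$. Bounded and compactly supported data give rise to a unique global solution \cite{Yud}. It is transported by an area-preserving flow and conserves the energy $\iint G(x,y)\omega(x)\omega(y)$. In the plane it also conserves $\int x\,\omega$ and $\int|x|^2\omega$.

We are interested in data made of $n$ vortices of size $\eps\ll1$, that is,
\begin{align}
&\omega^0=\omega_1^0+\dots+\omega_n^0,\tag{A1}\label{A1}\\
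&\supp\omega_i^0\subset B_{N_1\eps}(X_i(0)),\tag{A2}\\
&\textstyle\int\omega_i^0\dd x=a_i,\tag{A3}\\
&\|\omega_i^0\|_{L^\infty}\le N_2\eps^{-2},\tag{A4}\\
&a_i\ne0\quad\text{and}\quad a_i\omega_i^0\ge0.\tag{A5}\label{A5}
\end{align}
We write $\omega_i^t$ for the transport of $\omega_i^0$ by the flow and $X_i(t)=a_i^{-1}\int x\,\omega_i^t\dd x$ for its center of mass. Put $G_{ii}=\gamma$ and $G_{ij}=G$ for $i\neq j$. As $\eps\to0$, the vector $X=(X_1,\dots,X_n)$ should follow the point vortex system
\begin{equation}\label{pvs}
X_i'=U_i(X):=\nabla_x^\perp\psi_i(x,X)\big|_{x=X_i},\qquad \psi_i(x,X):=\sum_ja_jG_{ij}(x,X_j).
\end{equation}
This system is Hamiltonian: $U_i=\frac1{2a_i}\nabla_{X_i}^\perp H$, where $H(X)=\sum_{i,j}a_ia_jG_{ij}(X_i,X_j)$.

The approximation only makes sense while the vortices stay concentrated. On bounded time intervals this goes back to Marchioro and Pulvirenti \cite{MP83,MP93}. Butt\`a and Marchioro \cite{BM} reached times of order $|\log\eps|$, and suggested that the fast rotation of each vortex should average out the external strain and lead to much longer times. Longer times are known near special configurations, see e.g.\ \cite{BM,DI,Don,Zba}. Cao and Wang \cite{CW} recently controlled the shape, though not the support, of one nearly radial vortex or of an opposite-signed pair for all times, near a strict minimum of the Kirchhoff--Routh function. For a single vortex in the plane, the estimate of Iftimie, Sideris and Gamblin \cite{ISG}, whose logarithmic loss was removed by Cao, Fan and Wang \cite{CFW}, gives confinement on the time scale $\eps^{-2}$.

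For general configurations, algebraic time scales were obtained by Meyer \cite{Mey}, whose work is the starting point of this paper. Let $\E(f)=\iint\Gamma(x-y)f(x)f(y)\dd x\dd y$ and let $f^*$ be the symmetric decreasing rearrangement of $f\ge0$. Meyer measures the distance to circular vortices by the energy defect
\[
\D(t):=\sum_i\big(\E(|\omega_i^0|^*)-\E(\omega_i^t)\big),
\]
in which every summand is nonnegative, and assumes that
\begin{align}
&\D(0)\le N_3\eps^\beta,\tag{A6}\label{A6}\\
&X(t)\in\X:=\big\{X\in\Omega^n:\ |X_i-X_j|\ge b\text{ for }i\ne j,\ \dist(X_i,\de\Omega)\ge b\big\}\tag{A7}\label{A7}
\end{align}
for some fixed $b>0$. Under these hypotheses \cite[Thm.\ 1.1]{Mey} gives confinement for a time of order $\eps^{-(3\beta-2)}$ if $\frac23<\beta<\frac45$, and for a time which is smaller than $\eps^{-\min(\beta,2)/2}$ by a logarithmic factor for larger $\beta$. Its longest time is $\eps^{-1}|\log\eps|^{-1/2}$. We are not aware of a better result for this class of data.

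We show that, under the same hypotheses, these exponents can be at least doubled and every $\beta>0$ can be admitted. Throughout the paper
\[
\ell:=|\log\eps|,\qquad\delta:=\eps^{\min(\beta,4)},\qquad\lambda:=\eps^2+\delta/\ell,\qquad\mu:=\min(\eps^2\delta,\ \delta^2/\ell^2).
\]

\begin{theorem}\label{T1}
Let $\beta>0$ and assume \eqref{A1}--\eqref{A6}. There are $c,C,\eps_0>0$, depending only on $\Omega,n,b,\beta,N_1,N_2,N_3$ and the $a_i$, with the following property. Let $\eps\le\eps_0$ and
\begin{equation}\label{time}
T:=\begin{cases}
c\,\eps^{-2}|\log\eps|&\text{for }\beta>2,\\
c\,\eps^{-2}&\text{for }\beta=2,\\
c\,\eps^{-\beta}|\log\eps|^2&\text{for }0<\beta<2.
\end{cases}
\end{equation}
If $t\le T$ and \eqref{A7} holds on $[0,t]$, then for all $i$, with $\Lambda=Ce^{C\lambda t}$,
\begin{align}
\diam\supp\omega_i^t&\le\Lambda\big(\eps^{\frac12}\delta^{\frac18}(1+t)^{\frac14}+\mu^{\frac14}t^{\frac12}\big),\label{C1}\\
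|X_i'(t)-U_i(X(t))|&\le\Lambda\big(\eps^2\delta^{\frac12}+\mu t\big),\label{C2}\\
\D(t)&\le\Lambda\delta.\label{C3}
\end{align}
In particular, the diameters are at most $\eps^c$ if $\beta\ne2$, and at most $C|\log\eps|^{-1/2}$ if $\beta=2$.
\end{theorem}

The factor $\Lambda$ is bounded for $t\le\eps^{-\min(\beta,2)}$, so \eqref{C1} and \eqref{C2} contain the corresponding bounds of \cite{Mey}. As there, \eqref{C2} compares velocities. We do not claim that $X$ stays close to one particular solution of \eqref{pvs}, since that solution may be unstable.

In the following two cases the separation need not be assumed.

\begin{theoremprime}
Suppose that $\Omega=\R^2$ and all $a_i$ have the same sign, or that $\Omega$ is bounded and $n=1$. Assume \eqref{A1}--\eqref{A6} and let $X(0)$ lie in a fixed compact set of configurations of distinct points of $\Omega$. Then, for a suitable $b>0$ and small $\eps$, \eqref{A7} and \eqref{C1}--\eqref{C3} hold on all of $[0,T]$.
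\end{theoremprime}

\subsection{Longer times for patches and for pairs}
For $\beta>2$, the time in Theorem \ref{T1} is limited by a possible growth of $\D$ at the rate $\eps^2$. We can exclude such growth in two classical situations.

\begin{theorem}\label{T2}
Let $\beta>2$ and assume \eqref{A1}--\eqref{A6}. With constants $c,C,\eps_0$ as above and $\eps\le\eps_0$, the bounds \eqref{C1}--\eqref{C3} hold with $\Lambda=C$ in each of the following cases.
\begin{itemize}
\item[a)] Every $\omega_i^0$ is a multiple of the indicator function of a measurable set, \eqref{A7} holds on $[0,t]$, and
\[
t\le c\,\eps^{-\min(\beta,\ 2+\frac\beta3,\ \frac{10}3)}.
\]
\item[b)] $\Omega=\R^2$, $n=2$, $|X_1(0)-X_2(0)|\ge2b$, and
\[
t\le c\min\big(\eps^{-\beta}|\log\eps|,\ \eps^{-4}\big).
\]
\end{itemize}
\end{theorem}

For example, initially circular patches in an arbitrary separated motion have diameter $O(\eps(1+t)^{1/4})$ up to the time $c\eps^{-10/3}$. In b), the signs and the profiles are arbitrary.

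\begin{remark}
We do not prove that these times are optimal. In particular, we leave open whether the exponent $\min(\beta,4)$ of b) can be reached for all configurations and profiles, and whether any algebraic time scale survives without \eqref{A6}. What limits the proof of Theorem \ref{T1} is the quadratic term $B_\phi$ in \eqref{identity}.
\end{remark}

\subsubsection{Organization of the article and notation}
Section \ref{S2} begins with an outline of the method and then proves Theorems \ref{T1} and 1.1$'$. Section \ref{S3} contains the refinements needed for Theorem \ref{T2}.

Constants in $\lesssim$ and $O(\cdot)$ depend only on the parameters listed in Theorem \ref{T1}, and $\eps$ is small in terms of them. Replacing $\eps$ by $N_1\eps$, we assume $N_1=1$. Products such as $z^k$ are taken in $\C\cong\R^2$, and $(r,\theta)$ are the polar coordinates of $z$. We use the bracket
\[
\{f,g\}=\nabla_zf\cdot\nabla_z^\perp g=r^{-1}(\de_rf\,\de_\theta g-\de_\theta f\,\de_rg),
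\]
the Biot--Savart kernel $J=\nabla^\perp\Gamma$, and the derivative $\de_U=U(X)\cdot\nabla_X$ along \eqref{pvs}, taken at fixed $z$.

\section{Proof of Theorems \ref{T1} and 1.1\texorpdfstring{$'$}{'}}\label{S2}

\subsection{Notation and outline of the main ideas}
We describe each vortex in the frame of its center of mass and set
\[
\rho_i(t,z):=a_i^{-1}\omega_i^t(X_i(t)+z),\qquad w_i:=\rho_i-\rho_i^*.
\]
The probability density $\rho_i^*$ is independent of time, supported in $\bar B_\eps$ and bounded by $C\eps^{-2}$. Moreover
\begin{equation}\label{moments}
\int w_i\dd z=0,\qquad\int z\,w_i\dd z=0.
\end{equation}
The quantities to be controlled are
\begin{gather*}
M_j:=\sum_i\int(\eps+|z|)^j|w_i|\dd z\quad(j=1,2),\qquad S:=\eps+\max_i\max_{z\in\supp\rho_i}|z|,\\
\bD(t):=\delta+\sup_{[0,t]}\D,\qquad\bM(t):=\eps^4+\sup_{[0,t]}M_2,\qquad Z(t):=\int_0^t(M_1^2+\eps^6)\dd s.
\end{gather*}
All of them are continuous in time. We work under the bootstrap assumption
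\begin{equation}\tag{B}\label{B}
X\in\X,\qquad S\le r_*,\qquad\D\le\delta^{\frac12}\qquad\text{on }[0,t].
\end{equation}
Here $r_*=c_*\ell^{-1/2}$, with the constant $c_*$ of Lemma \ref{Lnf}. Lemmas \ref{Lstab}, \ref{Lvel} and \ref{Lsupp} also hold if $r_*$ is a sufficiently small constant, which will be used for Theorem \ref{T2} b). Note that \eqref{B} implies $M_2\le M_1$.

The first lemma says what the energy defect controls.

\begin{lemma}\label{Lstab}
Under \eqref{B} we have
\begin{equation}\label{stab}
M_1^2\lesssim\bD\,(\eps^2+M_2/\ell),\qquad M_2\lesssim\eps^2\bD^{\frac12}+\bD S^2/\ell.
\end{equation}
If $\rho_i^*$ is a multiple of the indicator function of $B_{r_0}$, then in addition
\begin{equation}\label{stabpatch}
\int\min\big(1,\eps^{-1}\big||z|-r_0\big|\big)|w_i|\dd z\lesssim\bD\,(1+\eps^{-2}M_2).
\end{equation}
\end{lemma}

To leading order, the $i$-th vortex is deformed by the stream function
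\[
h_i(z,X):=\psi_i(X_i+z,X)-\psi_i(X_i,X)-z\cdot\nabla_x\psi_i(X_i,X),
\]
which is harmonic in $z$ and of size $O(|z|^2)$.

\begin{lemma}\label{Lvel}
Under \eqref{B} we have $|X'-U(X)|\lesssim M_2$, and $\rho_i$ is transported by
\begin{equation}\label{v}
v_i=a_iJ*\rho_i+\nabla^\perp h_i+e_i,\qquad\operatorname{div}e_i=0,\quad|e_i|+|\nabla e_i|\lesssim M_2\quad\text{on }\bar B_{r_*}.
\end{equation}
Furthermore,
\begin{align}
\D(t)-\D(0)&=H(X(t))-H(X(0))+O(\bM(t)),\label{DH}\\
\ddt H(X)&=-2\sum_ia_i\int\de_Uh_i\,w_i\dd z+O(M_2^2),\label{dH}\\
\ddt\int|z|^2w_i\dd z&=2\int\de_\theta h_i\,w_i\dd z+O(M_1^2).\label{dI}
\end{align}
\end{lemma}

At a fixed time, the integrals on the right of \eqref{dH} and \eqref{dI} can be as large as $\eps^2\D^{1/2}$. A bound of this kind is used in \cite{Mey} and gives $\D\lesssim\delta+\eps^4t^2$. We will show that the time averages of these integrals are quadratic in $w_i$, and hence roughly of size $\eps^2\D$.

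We first treat a passive particle near a point vortex. The derivative along its motion is
\[
\T_if:=\de_Uf+\{f,a_i\Gamma+h_i\}=\de_Uf+\frac{a_i}{2\pi|z|^2}\de_\theta f+\{f,h_i\}.
\]
The $G_{ij}$ are harmonic and have bounded gradients on $B_{b/3}(X_i)\times B_{b/3}(X_j)$, uniformly in $X\in\X$. So there is $b_0>0$ such that $U$ and $h_i$ extend holomorphically to
\[
V_s:=\{(z,X)\in\C^2\times\C^{2n}:\ \|z\|<sr_*,\ \dist(X,\X)<sb_0\},\qquad s\le6,
\]
with $|U|\lesssim1$ and $|h_i|\lesssim\|z\|^2$. On $\C^2$ we write $\|z\|$ for the Hermitian norm and $|z|^2$ for the polynomial $z_1^2+z_2^2$.

\begin{lemma}\label{Lnf}
If $c_*$ is small enough, there is a holomorphic function $\Psi_i$ on $V_3$, real for real arguments and with $|\Psi_i|\lesssim\|z\|^4$, such that $\Phi_i:=a_i\Gamma+h_i+\Psi_i$ satisfies
\[
|\T_i\Phi_i|\le\eps^4|z|^4\qquad\text{for real }z\text{ with }0<|z|\le r_*\text{ and }X\in\X.
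\]
\end{lemma}

The almost conserved function
\begin{equation}\label{defd}
d_i:=\exp(-2\pi\Phi_i/a_i)=|z|\exp\big(-2\pi(h_i+\Psi_i)/a_i\big)
\end{equation}
refines the modified distance of \cite{Mey}, which is the same expression without $\Psi_i$. Inside the core the vorticity is not passive, and we add a correction which solves the adjoint of the Euler equation linearized at $\rho_i^*$. This yields our main estimate.

\begin{proposition}\label{Pav}
Assume \eqref{B} and let $g=\de_Uh_i$ or $g=\de_\theta h_i$. Then
\[
\Big|\int_0^t\!\!\int g(z,X(s))\,w_i(s,z)\dd z\dd s\Big|\lesssim r_*^2\bM(t)+\eps^4+Z(t).
\]
\end{proposition}

Finally, the second moment controls the support.

\begin{lemma}\label{Lsupp}
Assume \eqref{B}. Suppose that there are smooth functions $d_i(z,X)$ which satisfy, for $0<|z|\le r_*$ and $X\in\X$,
\begin{equation}\label{dprop}
\tfrac12|z|\le d_i\le2|z|,\quad|\nabla_zd_i|\le2,\quad|z||\nabla_z^2d_i|+|\nabla_Xd_i|\lesssim1,\quad|\T_id_i|\lesssim\eps^4.
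\end{equation}
Then $\sup_{[0,t]}S^4\lesssim\eps^4+t\bM(t)$.
\end{lemma}

By Lemma \ref{Lnf} and Cauchy's estimates, the functions \eqref{defd} satisfy \eqref{dprop}. We now prove these five statements. In Subsection \ref{close} they are combined into one Riccati inequality for $Z$. When only one vortex is involved, we drop the index $i$.

\subsection{Proof of Lemma \ref{Lstab}}
Step 1 collects known arguments. The tail bound is from \cite[Thm.\ 1.2]{Mey}, the comparison with the second moment is from Yan and Yao \cite{YY}, and the passage to $L^1$ is as in \cite{MP85,WP}.

\textbf{Step 1.} We claim that there is $y$ with $|y|\le S$ such that $\rho_y^*:=\rho^*(\cdot-y)$ satisfies
\begin{equation}\label{step1}
\|\rho-\rho_y^*\|_{L^1}^2\lesssim\bD,\qquad\int_{|z-y|>R\eps}\rho\dd z\lesssim\frac{\bD}{\log R}\quad\text{for }R\ge12.
\end{equation}
The defect is invariant under mass-preserving dilations, so in this step we rescale to $\eps=1$. The Riesz rearrangement inequality \cite[Thm.\ 3.7]{LL} states that $\iint k(x-x')\rho(x)\rho(x')$ does not decrease under $\rho\mapsto\rho^*$ if $k\ge0$ is radially nonincreasing. Hence
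\[
p(r):=\iint_{|x-x'|>r}\big(\rho(x)\rho(x')-\rho^*(x)\rho^*(x')\big)\ge0,\qquad\int_0^\infty\frac{p(r)}{2\pi r}\dd r=\E(\rho^*)-\E(\rho)\lesssim\bD.
\]
For $r\ge2$ the term with $\rho^*$ vanishes and $p$ is nonincreasing. Thus $p(r)\lesssim\bD/\log r$ for $r\ge3$. In particular $p(3)\le\frac12$, so some ball $B_3(x_0)$ carries mass at least $\frac12$, and
\begin{equation}\label{tail}
\int_{|x-x_0|>r+3}\rho\le2p(r)\lesssim\bD/\log r\qquad(r\ge3).
\end{equation}
Let $E=B_6(x_0)$, let $m\lesssim\bD$ be the mass outside $E$, and let $y$ be the center of mass of $\rho|_E$. The tail bound in \eqref{step1} follows from \eqref{tail}. Next,
\[
2(1-m)\int_E|x-y|^2\rho-2\int|x|^2\rho^*\le\iint\min(|x-x'|,12)^2(\rho\otimes\rho-\rho^*\otimes\rho^*)=\int_0^{12}2rp(r)\dd r\lesssim\bD.
\]
With $f=\min(|x-y|^2,2)$ this gives
\begin{equation}\label{excess}
\int f\,(\rho-\rho_y^*)\lesssim\bD.
\end{equation}
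For $0<s<\|\rho\|_\infty$ the set $B^s=\{\rho_y^*>s\}$ is a disc of radius $r_s\le1$ with the same area as $E^s=\{\rho>s\}$. Put $\alpha_s=|B^s\setminus E^s|$. As $f\ge r_s^2$ outside $B^s$,
\[
\int_{E^s}f-\int_{B^s}f\ge\int_{B^s\setminus E^s}(r_s^2-|x-y|^2)\dd x\ge\frac{\alpha_s^2}{2\pi},
\]
the extreme case being an annulus. Since $\|\rho-\rho_y^*\|_{L^1}=2\int\alpha_s\dd s$ and $\|\rho\|_\infty\lesssim1$, integration in $s$ and the Cauchy--Schwarz inequality complete the proof of \eqref{step1}.

\textbf{Step 2.} We return to the original scale. Let $n_j=\int(\eps+|z-y|)^j|\rho-\rho_y^*|$ and $O=\{|z-y|>\bD^{-1/4}\eps\}$. Splitting at the radii $12\eps$ and $\bD^{-1/4}\eps$, and using $|\log\bD|\gtrsim\ell$, we obtain from \eqref{step1} that
\[
n_j\lesssim\eps^j\bD^{\frac12}+\int_O|z-y|^j\rho\quad(j=1,2),\qquad\int_O\rho\lesssim\bD/\ell.
\]
Therefore $n_2\lesssim\eps^2\bD^{1/2}+\bD S^2/\ell$ and, by Cauchy--Schwarz, $n_1^2\lesssim\eps^2\bD+\bD\ell^{-1}(\eps^2+M_2+|y|^2)$. Because $\rho$ is centered, $|y|=|\int(z-y)(\rho-\rho_y^*)|\le n_1$. We absorb the term with $|y|^2$ and get
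\begin{equation}\label{ybound}
|y|^2\le n_1^2\lesssim\bD(\eps^2+M_2/\ell).
\end{equation}
The total variation of $\rho^*$ is $O(\eps^{-1})$, so $\|\rho_y^*-\rho^*\|_{L^1}\lesssim\min(1,|y|/\eps)$ and
\[
\int(\eps+|z|)^j|w|\lesssim n_j+|y|(\eps+|y|)^{j-1}.
\]
We sum over the vortices. For $j=1$ this is the first bound in \eqref{stab}. For $j=2$ the last term is $O(\bD^{1/2}(\eps^2+M_2))$, and absorbing $\bD^{1/2}M_2$ gives the second.

For a patch, $r_0\approx\eps$, and in the units of Step 1 the functions $f-r_0^2$ and $\rho-\rho_y^*$ have the same sign. So \eqref{excess} gives $\int\min(1,\eps^{-1}||z-y|-r_0|)|\rho-\rho_y^*|\lesssim\bD$. Moving the center from $y$ to $0$ changes the weight by at most $|y|/\eps$, and $\rho_y^*-\rho^*$ is supported where $||z|-r_0|\le|y|$. The total error is $O(\bD^{1/2}|y|/\eps+|y|^2/\eps^2)$, and \eqref{stabpatch} follows from \eqref{ybound}.\qed

\subsection{Proof of Lemma \ref{Lvel}}
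If $f$ is harmonic near $\bar B_{r_*}$, then the mean value property and \eqref{moments} give
\begin{equation}\label{mvp}
\int f\rho_j=f(0)+\int fw_j,\qquad\Big|\int fw_j\Big|\lesssim\|\nabla^2f\|_{L^\infty(B_{r_*})}M_2.
\end{equation}
Applied to the derivatives of $G_{ij}$, this shows that
\[
u(X_i+z)=a_iJ*\rho_i(z)+U_i(X)+\nabla^\perp h_i(z,X)+O(M_2),
\]
with an error which is divergence free and $O(M_2)$ in $C^1(\bar B_{r_*})$. We integrate against $\rho_i$. The first term drops out because $J$ is odd, and the third is $O(M_2)$ by \eqref{mvp}. Thus $X_i'=U_i+O(M_2)$, and \eqref{v} holds for $v_i=u(X_i+\cdot)-X_i'$.

Now fix a time and define, for $Y$ near $X$,
\[
W(Y):=\sum_{i,j}a_ia_j\iint G_{ij}(Y_i+z,Y_j+z')\rho_i(z)\rho_j(z')\dd z\dd z'.
\]
Using \eqref{mvp} in both variables, we find
\[
W(Y)=H(Y)+2\sum_ia_i\int h_i(z,Y)w_i(z)\dd z+W_2(Y),\qquad|W_2|+|\nabla W_2|\lesssim M_2^2.
\]
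The total energy is $\sum_i\E(\omega_i^t)+W(X)$, so $\D-W(X)$ is conserved. This proves \eqref{DH}. The exact velocity of the centers is $X_i'=\frac1{2a_i}\nabla_{Y_i}^\perp W(X)$. Consequently
\[
\ddt H(X)=\sum_i\frac1{2a_i}\nabla_{X_i}H\cdot\nabla_{Y_i}^\perp W=-U\cdot\nabla W,
\]
and \eqref{dH} follows from $\de_UH=0$.

Finally, $\ddt\int|z|^2w_i=2\int z\cdot v_i\,\rho_i$. The self-induced part vanishes since $J$ is odd and $z\cdot J(z)=0$. The part with $h_i$ is $2\int\de_\theta h_i\,w_i$. Since $z\rho_i^*$ is the gradient of a function supported in $\bar B_\eps$, we have $\int z\cdot e_i\,\rho_i=\int z\cdot e_i\,w_i=O(M_1M_2)$. This gives \eqref{dI}.\qed

\subsection{Proof of Lemma \ref{Lnf}}
We adapt Neishtadt's iteration for systems with one fast angle \cite{Nei}. For a related statement on a tight pair of point vortices see \cite{FW}.

Let $\|\cdot\|_s$ be the supremum norm on $V_s$. Cauchy's estimate reads $r_*\|\nabla_zf\|_{s-\eta}+\|\de_Uf\|_{s-\eta}\lesssim\|f\|_s/\eta$. The real rotations $\mathsf R_\vartheta$ of $z$ preserve $V_s$, so the operators
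\[
\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\circ\mathsf R_\vartheta\dd\vartheta,\qquad\de_\theta^{-1}f=\frac1{2\pi}\int_0^{2\pi}(\vartheta-\pi)f\circ\mathsf R_\vartheta\dd\vartheta
\]
are bounded in these norms, and $\de_\theta\de_\theta^{-1}f=\tilde f:=f-\langle f\rangle$.

\textbf{Step 1.} We construct Hamiltonians $\mathcal H_m=a\Gamma+R_m+P_m$ with $R_m$ radial, starting from $R_0=0$ and $P_0=h$. Write $\T^m=\de_U+\{\cdot,\mathcal H_m\}$. Let
\[
f_m:=\frac{2\pi}a|z|^2\de_\theta^{-1}P_m,\qquad\text{so that}\qquad\{a\Gamma,f_m\}=-\tilde P_m.
\]
Let $\Theta_m^\tau$ be the flow of $\nabla_z^\perp f_m$, with $X$ as a parameter, and $\Theta_m=\Theta_m^1$. The flow preserves the bracket, and Duhamel's formula gives $\de_U(f\circ\Theta_m)=(\de_Uf)\circ\Theta_m+\{f\circ\Theta_m,\int_0^1(\de_Uf_m)\circ\Theta_m^\tau\dd\tau\}$. Hence, for real $z\ne0$,
\begin{equation}\label{conj}
(\T^mf)\circ\Theta_m=\T^{m+1}(f\circ\Theta_m),\qquad\mathcal H_{m+1}:=\mathcal H_m\circ\Theta_m-\int_0^1(\de_Uf_m)\circ\Theta_m^\tau\dd\tau.
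\end{equation}
Since $a\Gamma\circ\Theta_m^{\pm1}=a\Gamma\mp\int_0^1\tilde P_m\circ\Theta_m^{\pm\tau}\dd\tau$, we can take $R_{m+1}=R_m+\langle P_m\rangle$ and
\begin{equation}\label{Pnew}
P_{m+1}=(R_m+P_m)\circ\Theta_m-(R_m+P_m)-\int_0^1\big(\tilde P_m\circ\Theta_m^\tau-\tilde P_m+(\de_Uf_m)\circ\Theta_m^\tau\big)\dd\tau.
\end{equation}
These formulas no longer contain $\Gamma$ and define holomorphic functions. If $P_m$ vanishes to order $j$ at $z=0$, then $\Theta_m^\tau-\mathrm{id}$ vanishes to order $j+1$ and $P_{m+1}$ to order $j+2$. So $P_m$ vanishes to order $2m+2$.

\textbf{Step 2.} Let $K\ge1$ be a large constant. Put $s_0=6$, $\eta_0=\frac12$, $\eta_m=Kr_*^2$ for $1\le m\le m_*:=\lfloor(2Kr_*^2)^{-1}\rfloor$, and $s_{m+1}=s_m-2\eta_m\ge4$. Let $p_m=\|P_m\|_{s_m}$. Suppose that $p_m/\eta_m^2$ is small and $\|\nabla_zR_m\|_{s_m-\eta_m}\le r_*$. Then for $|\tau|\le1$ the map $\Theta_m^\tau$ moves the points of $V_{s_{m+1}}$ by $O(r_*p_m/\eta_m)$, so they stay in $V_{s_m-\eta_m}$, and \eqref{Pnew} gives
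\[
p_{m+1}\le Cp_m\big(r_*^2/\eta_m+p_m/\eta_m^2\big).
\]
From $p_0\lesssim r_*^2$ we get $p_1\le C_1r_*^4$, with $C_1$ independent of $K$. Also $R_1=\langle h\rangle=0$. Suppose that $p_l\le C_12^{1-l}r_*^4$ for $1\le l\le m$. Then
\[
p_m/\eta_m^2\le C_1/K^2,\qquad\|\nabla_zR_m\|_{s_m-\eta_m}\lesssim\sum_{1\le l<m}\frac{p_l}{r_*\eta_l}\lesssim\frac{C_1r_*}K.
\]
For large $K$ the step is therefore admissible and $p_{m+1}\le p_m/2$. By induction, $p_m\lesssim2^{-m}r_*^4$ for $1\le m\le m_*+1$, and all displacements add up to $O(r_*^3)$.

\textbf{Step 3.} Let $\Xi_0=\mathrm{id}$ and $\Xi_{m+1}=\Theta_m^{-1}\circ\Xi_m$. The maps $\Theta_m^{-\tau}\circ\Xi_m$ send $V_3$ into $V_4$. Set
\[
\Phi:=a\Gamma\circ\Xi_{m_*+1}=a\Gamma+\sum_{m=0}^{m_*}\int_0^1\tilde P_m\circ\Theta_m^{-\tau}\circ\Xi_m\dd\tau.
\]
Since $\tilde P_0=h$, the function $\Psi=\Phi-a\Gamma-h$ is holomorphic and $O(r_*^4)$ on $V_3$, and vanishes to fourth order at $z=0$. By the Schwarz lemma, $|\Psi|\lesssim\|z\|^4$. By \eqref{conj}, $\T\Phi=\{a\Gamma,P_{m_*+1}\}\circ\Xi_{m_*+1}$. As $P_{m_*+1}$ vanishes to sixth order, the Schwarz lemma gives $|\T\Phi|\lesssim2^{-m_*}r_*^{-2}|z|^4$. Finally $m_*\ge\ell/(2Kc_*^2)-1$, so this is at most $\eps^4|z|^4$ for small $c_*$.\qed

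\subsection{Proof of Proposition \ref{Pav}}\label{secav}
The linearized Euler operator is inverted around smooth profiles in the construction of approximate solutions, see \cite{Gal,DDMW}. Here the profile is only bounded and monotone, so we work with the adjoint operator on test functions. Correcting moments by higher moments in order to exploit the rotation is also used by Zbarsky \cite{Zba}.

\textbf{Step 1: An identity.} Write $\rho^*=\int\mathbf 1_{B_s}\dd\nu(s)$, where $\nu$ is a positive measure on $(0,\eps]$ of mass $O(\eps^{-2})$. The angular velocity induced by $\rho^*$ is
\[
\varpi(r)=\frac12\int\min(1,s/r)^2\dd\nu(s).
\]
It equals $(2\pi r^2)^{-1}$ for $r\ge\eps$, is comparable to $\eps^{-2}$ for $r\le2\eps$, and satisfies $|r\varpi'|\le2\varpi$. By Stokes' theorem, for $C^1$ functions $\phi$ and $f$,
\begin{equation}\label{stokes}
\int\{\phi,f\}\rho^*\dd z=-\int\!\!\int_0^{2\pi}(f\,\de_\theta\phi)(se^{\ii\theta})\dd\theta\dd\nu(s).
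\end{equation}
Define
\[
\K f(z):=\int\!\!\int_0^{2\pi}\Gamma(z-se^{\ii\theta})f(se^{\ii\theta})\dd\theta\dd\nu(s),\qquad L\phi:=(\varpi-\K)\de_\theta\phi,\qquad L_0\phi:=\frac{\de_\theta\phi}{2\pi|z|^2}.
\]
Let $\phi(z,X)$ be $C^1$, and $C^{1,1}$ in $z$. We insert $\rho=\rho^*+w$ into the transport equation with the velocity \eqref{v}, and use \eqref{stokes} with $f=\Gamma*w$. This gives
\begin{equation}\label{identity}
\ddt\int\phi\,w=\int\big(\de_U\phi+\{\phi,h\}+aL\phi\big)w+\int\{\phi,h\}\rho^*+aB_\phi+\mathcal R_\phi,
\end{equation}
where
\begin{gather*}
B_\phi=\frac12\iint Q_\phi(x,y)w(x)w(y)\dd x\dd y,\qquad Q_\phi(x,y)=(\nabla\phi(x)-\nabla\phi(y))\cdot J(x-y),\\
\mathcal R_\phi=\int(X'-U)\cdot\nabla_X\phi\;w+\int e\cdot\nabla\phi\;\rho.
\end{gather*}
We will use the expansion
\begin{equation}\label{fourier}
\Gamma(re^{\ii\alpha}-se^{\ii\theta})=-\frac{\log\max(r,s)}{2\pi}+\sum_{k\ge1}\frac{\cos k(\alpha-\theta)}{2\pi k}\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^k.
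\end{equation}
The sum is bounded in $L^2(\mathrm d\theta)$, and hence
\begin{equation}\label{Kbound}
\|\K\de_\theta\phi\|_{L^\infty(\R^2)}\lesssim\eps^{-2}\sup_{\bar B_\eps}|\de_\theta\phi|.
\end{equation}

\textbf{Step 2: The correction in the core.} Let $k\in\{2,3\}$. By \eqref{fourier}, the equation $L(F_k(r)z^k)=\ii kz^k$ is equivalent to
\begin{equation}\label{Feq}
\varpi(r)F_k(r)-\frac1{2k}\int\min(1,s/r)^{2k}F_k(s)\dd\nu(s)=1.
\end{equation}
The second term is at most $k^{-1}\varpi(r)\sup|F_k|$ in absolute value. By the contraction principle, \eqref{Feq} has a continuous real solution on $(0,2\eps]$ with $|F_k|\lesssim\eps^2$. The equation extends it to a locally Lipschitz function on $(0,\infty)$, and
\begin{equation}\label{Fout}
F_k(r)=2\pi r^2+c_kr^{2-2k}\quad\text{for }r\ge\eps,\qquad c_k:=\frac\pi k\int s^{2k}F_k\dd\nu=O(\eps^{2k}).
\end{equation}
Differentiating \eqref{Feq}, we get for almost every $r$
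\[
r\varpi F_k'=\int_{s<r}\big((s/r)^2F_k(r)-(s/r)^{2k}F_k(s)\big)\dd\nu(s).
\]
Thus $|rF_k'|\lesssim\eps^2$ on $(0,2\eps]$. The integrand vanishes at $s=r$. Therefore the right-hand side is locally Lipschitz, even if $\nu$ has atoms, and its derivative is $O(1/r)$ on $(0,2\eps]$. It follows that $F_k\in C^{1,1}_{\rm loc}(0,\infty)$ and that $|r^2F_k''|\lesssim\eps^2$ on $(0,2\eps]$.

\textbf{Step 3: The test function.} Write $h=\sum_{k\ge2}\re(A_kz^k)$ and $g=\sum_{k\ge2}\re(g_kz^k)$, so that $g_k=\de_UA_k$ or $g_k=\ii kA_k$. Put $\chi=-\Psi$ in the first case and $\chi=\frac12(|z|^2-d^2)$ in the second, with $d$ from \eqref{defd}. We have $\T(a\Gamma+h)=\de_Uh$ and $\T|z|^2=2\de_\theta h$. So in both cases Lemma \ref{Lnf} shows that $\chi$ is holomorphic on $V_3$, that $|\chi|\lesssim\|z\|^4$, and that on $\bar B_{r_*}\times\X$
\begin{equation}\label{chieq}
\de_U\chi+\{\chi,h\}+aL_0\chi=g+O(\eps^4|z|^4).
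\end{equation}
The first two terms are $O(|z|^4)$ by Cauchy's estimates. Hence
\begin{equation}\label{hatchi}
\hat\chi:=\chi-\sum_{k=2,3}\frac{2\pi|z|^2}{ak}\im(g_kz^k)\qquad\text{satisfies}\qquad|\de_\theta\hat\chi|\lesssim|z|^6.
\end{equation}
We choose
\begin{equation}\label{phi}
\phi:=\hat\chi+\sum_{k=2,3}\frac{F_k(|z|)}{ak}\im(g_kz^k)=\chi+\sigma_2+\sigma_3,\qquad\sigma_k:=\frac{F_k(|z|)-2\pi|z|^2}{ak}\im(g_kz^k).
\end{equation}
By Step 2, $\phi$ is $C^{1,1}$ in $z$ with $\nabla\phi(0)=0$, and for $j\le2$
\begin{equation}\label{phibound}
|\nabla_z^j\sigma_k|\lesssim\eps^{k+2}(\eps+|z|)^{-j},\qquad|\nabla_z^j\phi|\lesssim(\eps+|z|)^{4-j}.
\end{equation}
The same bounds hold for the derivatives in $X$. By the choice of $F_k$ we have $L\phi-L_0\chi=(L-L_0)\hat\chi$. With $\sigma=\sigma_2+\sigma_3$, the residual is therefore
\begin{equation}\label{res}
\xi:=\de_U\phi+\{\phi,h\}+aL\phi-g=\de_U\sigma+\{\sigma,h\}+a(L-L_0)\hat\chi+O(\eps^4|z|^4).
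\end{equation}
By \eqref{phibound}, \eqref{hatchi} and \eqref{Kbound}, $|\xi|\lesssim\eps^4$ on $\bar B_{r_*}$.

\textbf{Step 4: The terms in \eqref{identity}.} The first term is $\int gw+\int\xi w=\int gw+O(\eps^3M_1)$. By Lemma \ref{Lvel} and \eqref{phibound}, $|\mathcal R_\phi|\lesssim M_2(\eps^3+M_2)$. By \eqref{stokes}, \eqref{Fout} and \eqref{hatchi},
\begin{equation}\label{source}
\int\{\phi,h\}\rho^*=-\sum_{k=2,3}\frac{kc_k}a\re(g_k\bar A_k)+\int\{\hat\chi,h\}\rho^*,\qquad\int\{\hat\chi,h\}\rho^*=O(\eps^6).
\end{equation}
The sum vanishes if $g=\de_\theta h$. If $g=\de_Uh$, then $\re(g_k\bar A_k)=\frac12\de_U|A_k|^2=\frac12\ddt|A_k(X)|^2+O(M_2)$. In both cases the time integral of \eqref{source} is $O(\eps^4+Z)$.

Since $\int w=0$, we may replace the kernel of $B_\phi$ by $\hat Q(x,y)=Q_\phi(x,y)-Q_\phi(x,0)-Q_\phi(0,y)$. We claim that
\begin{equation}\label{Qbound}
|\hat Q(x,y)|\lesssim(\eps+|x|)(\eps+|y|).
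\end{equation}
By symmetry let $|y|\le|x|$. From \eqref{phibound} we have $|Q_\phi(x,y)|\lesssim(\eps+|x|)^2$, which settles the case $|x|\le2(\eps+|y|)$. Otherwise we write
\begin{equation}\label{Qsplit}
\hat Q(x,y)=\nabla\phi(x)\cdot(J(x-y)-J(x))-\nabla\phi(y)\cdot J(x-y)-Q_\phi(0,y).
\end{equation}
The first term is $O(|x||y|)$ and the others are $O((\eps+|y|)^2)$. This proves \eqref{Qbound}, so $|B_\phi|\lesssim M_1^2$.

It remains to integrate \eqref{identity} in time and to note that $|\int\phi w|\lesssim r_*^2M_2$.\qed

\subsection{Proof of Lemma \ref{Lsupp}}
We use the cancellation of the first moment and the symmetrization of \cite{ISG}. As in \cite{CFW}, a logarithmic loss is avoided by keeping the estimates quadratic, which we do through an iteration of De Giorgi type.

Fix $t>0$, write $\bM=\bM(t)$ and let $R=K(\eps^4+t\bM)^{1/4}$ with a large constant $K\ge4$. We may assume that $R\le1$. For $s\in[0,t]$ and $|z|\le r_*$ put
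\[
q(s,z)=\frac{d(z,X(s))}R-\frac st,\qquad q_j=2-2^{-j},\qquad m_j=\sup_{s\le t}\int_{\{q>q_j\}}\rho\dd z.
\]
On $\{q>1\}$ we have $|z|>R/2\ge2\eps$, so that $\rho=w$ and $J*\rho^*=J$ there. We show by induction that
\begin{equation}\label{DG}
m_j\le4^{1-j}\bM R^{-2}.
\end{equation}
Letting $j\to\infty$ then gives $q\le2$, and so $|z|\le6R$, on $\supp\rho$. This is the assertion.

For $j=0$, \eqref{DG} is Chebyshev's inequality. Assume it up to the index $j$, and split $w=w'+w''$ with $w''=\rho\mathbf 1_{\{q>q_j\}}$. We first prove that
\begin{equation}\label{drift}
|J*w'(z)|\lesssim\bM R^{-3}\qquad\text{if }q(z)\ge q_j+2^{-j-2},
\end{equation}
uniformly in $j$ and $K$. By \eqref{moments},
\[
J*w'(z)=\int\big(J(z-y)\mathbf 1_{\{q(y)\le q_j\}}-J(z)+(y\cdot\nabla)J(z)\big)w(y)\dd y.
\]
For $|y|\le R/4$ the indicator is $1$, and the bracket is $O(|y|^2R^{-3})$ by Taylor's theorem. For $|y|>R/4$ its last two terms obey the same bound. So does the first if $q(y)\le1$, because then $|z-y|\ge R/8$. If $q_l<q(y)\le q_{l+1}$ for some $l<j$, then $|z-y|\ge2^{-l-4}R$. These layers contribute at most $C\sum_{l<j}2^lm_l/R\lesssim\bM R^{-3}$, and \eqref{drift} follows.

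Let $\zeta_j$ be smooth and nondecreasing, equal to $0$ below $q_j+2^{-j-2}$ and to $1$ above $q_{j+1}$, with $\zeta_j'\lesssim2^j$ and $|\zeta_j''|\lesssim4^j$. By Lemma \ref{Lvel},
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int\zeta_j(q)\rho={}&\int\zeta_j'(q)\Big(\frac{\T d+(X'-U)\cdot\nabla_Xd+(e+aJ*w')\cdot\nabla d}R-\frac1t\Big)\rho\\
&+\frac a2\iint Q_{\zeta_j(q)}(x,y)w''(x)w''(y)\dd x\dd y.
\end{align*}
By \eqref{dprop} and \eqref{drift}, the bracket is at most $C\bM R^{-4}-1/t$ where $\zeta_j'\ne0$. This is negative for large $K$. The Hessian of $\zeta_j(q)$ is $O(4^jR^{-2})$ on $\bar B_{r_*}$, so the last term is $O(4^jR^{-2}m_j^2)$. Since $\int\zeta_j(q)\rho=0$ at $s=0$, we conclude that
\[
m_{j+1}\le C4^jtR^{-2}m_j^2\le16CK^{-4}\,4^{-j}\bM R^{-2}.
\]
For large $K$ this is \eqref{DG} with the index $j+1$.\qed

\subsection{Proof of Theorem \ref{T1}}\label{close}
Assume \eqref{B} for some $t\le T$. The implicit constants below do not depend on the constant $c\le1$ in \eqref{time}.

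The negative part of $w_i$ is supported in $\bar B_\eps$, so $M_2\lesssim\eps M_1+\sum_i|\int|z|^2w_i|$. Also $M_2(0)\lesssim\eps M_1(0)$, and $\eps M_1\lesssim\bD^{1/2}(\eps^2+\bM)$ by \eqref{stab}. Hence \eqref{dI} and Proposition \ref{Pav} give
\[
\bM\lesssim\eps^2\bD^{\frac12}+(\bD^{\frac12}+r_*^2)\bM+Z,
\]
and the middle term can be absorbed. In the same way \eqref{DH}, \eqref{dH} and Proposition \ref{Pav} give $\bD\lesssim\delta+\bM+Z$. Since $\eps^4\le\delta$, Young's inequality yields
\begin{equation}\label{MD}
\bM\lesssim\eps^2\bD^{\frac12}+Z,\qquad\bD\lesssim\delta+Z.
\end{equation}
A second bound for $\bM$ does not use Proposition \ref{Pav}. By \eqref{stab} and Lemma \ref{Lsupp} we have $\bM\lesssim\eps^2\bD^{1/2}+\bD(t\bM)^{1/2}/\ell$, and so
\begin{equation}\label{M2}
\bM\lesssim\eps^2\bD^{\frac12}+\bD^2t/\ell^2.
\end{equation}

Inserting \eqref{MD} into the first bound of \eqref{stab}, we arrive at
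\[
Z'\lesssim(\delta+Z)(\eps^2+Z/\ell)=\eps^2\delta+\lambda Z+Z^2/\ell,\qquad Z(0)=0.
\]
As long as $Z\le\lambda\ell$, Gronwall's lemma gives
\begin{equation}\label{Zbound}
Z\lesssim\eps^2\delta t\,e^{C\lambda t},\qquad\text{and hence}\qquad\frac Z{\lambda\ell}\lesssim\min\Big(\frac\delta{\eps^2\ell},\frac{\eps^2\ell}\delta\Big)\lambda t\,e^{C\lambda t}.
\end{equation}
If $\beta\ne2$, the minimum is at most a positive power of $\eps$, while $\lambda T\le2c\ell$. If $\beta=2$, it equals $1/\ell$, while $\lambda T\le2c$. So for small $c$ we have $Z=o(\lambda\ell)$, and by continuity \eqref{Zbound} holds on all of $[0,t]$. From \eqref{MD}, \eqref{M2} and Lemma \ref{Lsupp} we now obtain, with a larger $C$,
\begin{equation}\label{final}
\bD\lesssim e^{C\lambda t}\delta,\qquad\bM\lesssim e^{C\lambda t}(\eps^2\delta^{\frac12}+\mu t),\qquad S^4\lesssim e^{C\lambda t}\big(\eps^2\delta^{\frac12}(1+t)+\mu t^2\big).
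\end{equation}
In view of Lemma \ref{Lvel}, these are the bounds \eqref{C1}--\eqref{C3}.

It remains to recover \eqref{B}. For $t\le T$, \eqref{final} gives $\D\lesssim\eps^{-2Cc}\delta$ and
\[
S^4\lesssim\begin{cases}\eps^{-2Cc}(\delta^{\frac12}\ell+\delta^2\eps^{-4})&\text{for }\beta>2,\\ \eps+c^2\ell^{-2}&\text{for }\beta=2,\\ \eps^{-2Cc}\eps^{2-\beta}\ell^4&\text{for }\beta<2.\end{cases}
\]
Choosing first $c$ and then $\eps$ small, we get $\D\le\frac12\delta^{1/2}$ and $S\le\frac12r_*$, and also $2S\le\eps^c$ if $\beta\neq2$. The conditions on $S$ and $\D$ in \eqref{B} hold initially. By continuity they persist up to $T$ as long as \eqref{A7} does.\qed

\subsection{Proof of Theorem 1.1\texorpdfstring{$'$}{'}}
As in \cite{Mey}, we use that the invariants of \eqref{pvs} are almost conserved. In the plane, conservation of $\int|x|^2\omega=\sum_ia_i(|X_i|^2+\int|z|^2\rho_i)$ gives
\begin{equation}\label{angular}
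\sum_ia_i|X_i(t)|^2=\sum_ia_i|X_i(0)|^2+O(\bM).
\end{equation}
Let $C_0$ bound $|H|$ and $\sum_i|a_i||X_i|^2$ on the given compact set. Let $\mathcal C$ be the set of configurations with $|H|\le C_0+1$ and, in the planar case, $\sum_i|a_i||X_i|^2\le C_0+1$. There is $b>0$ such that all distances in \eqref{A7} are at least $2b$ on $\mathcal C$. Indeed, in the plane each term of $H$ is bounded below on $\mathcal C$, and therefore also above. For $n=1$ we use that $\gamma(x,x)\to-\infty$ as $x\to\de\Omega$.

We apply Theorem \ref{T1} with this $b$. While \eqref{A7} holds and $t\le T$, we have $\bD+\bM=o(1)$. By \eqref{DH} and \eqref{angular}, $X(t)$ stays in $\mathcal C$, so \eqref{A7} cannot fail before $T$.\qed

\section{Proof of Theorem \ref{T2}}\label{S3}

In both parts we show that \eqref{B} implies $\bD\lesssim\delta$. Since $\mu=\delta^2/\ell^2$ for $\beta>2$, the bound \eqref{M2} and Lemma \ref{Lsupp} then give
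\begin{equation}\label{final2}
\bM\lesssim\eps^2\delta^{\frac12}+\mu t,\qquad S^4\lesssim\eps^2\delta^{\frac12}(1+t)+\delta^2t^2/\ell^2,
\end{equation}
and hence \eqref{C1}--\eqref{C3} with $\Lambda=C$.

\subsection{A finer averaging estimate for patches}
For a patch, $w$ is concentrated near a circle. On this circle the leading part of $Q_\phi$ only sees the first moment of $w$, which vanishes. This improves Proposition \ref{Pav}.

\begin{proposition}\label{Ppatch}
Assume that all vortices are patches, that \eqref{B} holds, and that $\bD=\bD(t)\le\eps^2$. Then
\[
\Big|\int_0^t\!\!\int\de_Uh_i\,w_i\dd z\dd s\Big|\lesssim\bM(t)+t\big(\bD^2+\eps^2\bD^{\frac43}\big).
\]
\end{proposition}

\begin{proof}
We keep the notation of Subsection \ref{secav}, with $g=\de_Uh$. Now $\nu$ is a point mass of weight $(\pi r_0^2)^{-1}$ at some $r_0\approx\eps$. By \eqref{Feq}, $F_k$ is constant on $(0,r_0]$, so $F_k'(r_0)=0$. Put $\tau(z)=||z|-r_0|$. Since $\eps^4\le\bD\le\eps^2$, Lemma \ref{Lstab} gives on $[0,t]$
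\begin{equation}\label{W}
M_2\lesssim\bD,\qquad\|w\|_{L^1}\lesssim\bD^{\frac12},\qquad\int\min(1,\tau/\eps)|w|\lesssim\bD.
\end{equation}
We write $\tO$ for bounds which hold up to a fixed power of $\ell$, and call a term \emph{admissible} if it is $O(\bD^2+\eps^2\bD^{4/3})$. As $\bD\ge\eps^4$, terms of size $\tO(\eps^4\bD)$, $\tO(\eps^6\bD^{1/2})$ and $\tO(\eps^8)$ are admissible.

By \eqref{hatchi}, the Taylor terms of $\hat\chi$ of degree $4$ and $5$ are radial. Cauchy's estimates on $V_3$ thus give
\begin{equation}\label{taylor}
\hat\chi=\kappa(X)|z|^4+\chi_6+\chi_7+\tO(|z|^8),
\end{equation}
where $\kappa=O(1)$ is real and $\chi_j$ is a homogeneous polynomial of degree $j$ with coefficients $\tO(1)$. This expansion may be differentiated in $z$ and $X$.

\textbf{Step 1: $\mathcal R_\phi$ is admissible.} The parts of $\mathcal R_\phi$ containing $w$ are $O(M_2^2)$. By \eqref{v}, the rest is $e(0)\cdot\int\nabla\phi\,\rho^*+O(\eps^4M_2)$. Only the odd part of $\phi$ contributes to this integral, which is therefore $\tO(\eps^4)$.

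\textbf{Step 2: $B_\phi$ is admissible.} Split $w=w^c+w^f$ with $w^c=w\mathbf 1_{B_{2\eps}}$. By \eqref{W} and \eqref{moments},
\begin{equation}\label{wc}
\|w^f\|_{L^1}+\Big|\int w^c\Big|+\Big|\int z\,w^c\Big|+\Big|\int z^2w^c\Big|\lesssim\bD,\qquad\int\tau|w^c|\lesssim\eps\bD.
\end{equation}
We use the kernel $\hat Q$. By \eqref{Qbound}, the pairing of $w^f$ with itself is $O(\bD^2)$. For $|y|\le2\eps$ and any $x$, the function $\hat Q(x,y)$ is linear in $y$, with bounded coefficients, up to an error $O(\eps^2)$. This follows from \eqref{Qsplit} if $|x|\ge4\eps$ and from \eqref{Qbound} otherwise. So the mixed pairing is $O(\bD(\bD+\eps^2\bD^{1/2}))=O(\bD^2)$.

In the pairing of $w^c$ with itself we return to $Q_\phi$, at the cost of $O(\eps^2\bD^{3/2})=O(\bD^2)$. On $B_{2\eps}$ we decompose
\begin{gather*}
\phi=\sum_{k=2,3}\frac{F_k(r_0)}{ak}\im(g_kz^k)+\phi_1+\kappa(2r_0^2|z|^2-r_0^4)+(\hat\chi-\kappa|z|^4),\\
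\phi_1:=\kappa(|z|^2-r_0^2)^2+\sum_{k=2,3}\frac{F_k(|z|)-F_k(r_0)}{ak}\im(g_kz^k).
\end{gather*}
The fourth summand of $\phi$ has Hessian $\tO(\eps^4)$ and contributes $\tO(\eps^4\bD)$. The third has kernel zero. The gradient of $\phi_1$ vanishes on $\de B_{r_0}$, so $|\nabla\phi_1|\lesssim\eps^2\tau$. For the first summand we compute, for $k=2,3$,
\[
Q_{z^k}(x,y)=\frac{\ii k}{2\pi}(x+y)^{k-2}\,\frac{x-y}{\bar x-\bar y},\qquad\frac{x-y}{\bar x-\bar y}=-\frac{xy}{r_0^2}+\frac{y(|x|^2-r_0^2)-x(|y|^2-r_0^2)}{r_0^2(\bar x-\bar y)}.
\]
As $F_k(r_0)=O(r_0^2)$, the term $-xy/r_0^2$ contributes $O(\bD^2)$ by \eqref{wc}. What is left is bounded by
\[
C\eps^2\iint\frac{\tau(x)+\tau(y)}{|x-y|}|w^c(x)||w^c(y)|\dd x\dd y\lesssim\eps^3\bD\,\sup_x\int\frac{|w^c(y)|}{|x-y|}\dd y.
\]
The set $B_{s\eps}(x)\cap\{\tau\le\eta\eps\}$ has area $O(s\eta\eps^2)$, and $|w|\lesssim\eps^{-2}$. By \eqref{wc}, the mass of $|w^c|$ in $B_{s\eps}(x)$ is thus $O(s\eta+\bD/\eta)$ for every $\eta>0$. It is also $O(s^2)$, and so it is $O(\min(s^2,(s\bD)^{1/2}))$. Summing over dyadic $s$, we see that the supremum is $O(\eps^{-1}\bD^{1/3})$. The last display is therefore $O(\eps^2\bD^{4/3})$.

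\textbf{Step 3: A second correction.} Let $h^{(k)}=\re(A_kz^k)$. By \eqref{res} and \eqref{taylor} we have $\xi=\xi_4+\xi_5+\tO(\eps^6)$ on $B_{2\eps}$, where
\begin{align*}
\xi_4&=\de_U\sigma_2+\{\sigma_2,h^{(2)}\}+a(L-L_0)\chi_6,\\
\xi_5&=\de_U\sigma_3+\{\sigma_3,h^{(2)}\}+\{\sigma_2,h^{(3)}\}+a(L-L_0)\chi_7.
\end{align*}
By \eqref{fourier} and \eqref{phibound}, $\xi_j$ is a trigonometric polynomial in $\theta$ of degree at most $7$ with $\xi_j(-z)=(-1)^j\xi_j(z)$, and $|\xi_j|+\eps|\nabla_z\xi_j|+|\nabla_X\xi_j|=\tO(\eps^j)$ on $B_{2\eps}$. Write $(\xi_4+\xi_5)(r_0e^{\ii\theta})=\sum_{k=0}^7\re(b_ke^{\ii k\theta})$. With a smooth cutoff $\zeta$ which is $1$ on $[0,2]$ and $0$ on $[3,\infty)$, set
\[
\varphi:=\zeta(|z|/\eps)\,\frac{2\pi r_0^2}a\sum_{k=2}^7\frac{\im(b_kz^k/r_0^k)}{k-1}.
\]
By \eqref{fourier}, on the circle $\de B_{r_0}$ the operator $L$ multiplies the mode $e^{\ii k\theta}$, $k\ge1$, by $\ii(k-1)/(2\pi r_0^2)$. So $\xi_4+\xi_5-aL\varphi-\re(b_0+b_1z/r_0)$ vanishes on this circle. As $b_1=\tO(\eps^5)$, it follows that on $\bar B_{r_*}$
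\[
\xi-aL\varphi-\re(b_0+b_1z/r_0)=\tO\big(\eps^4\min(1,\tau/\eps)+\eps^6\big).
\]
By \eqref{moments} and \eqref{W}, $\int(\xi-aL\varphi)w$ is admissible. Since $\nabla_z^j\varphi=\tO(\eps^{6-j})$ and $\nabla_X\varphi=\tO(\eps^6)$, so are $\int(\de_U\varphi+\{\varphi,h\})w$, $B_\varphi$ and $\mathcal R_\varphi$. Applying \eqref{identity} to $\phi-\varphi$, we find
\begin{equation}\label{idpatch}
\ddt\int(\phi-\varphi)w=\int gw+\int\{\phi-\varphi,h\}\rho^*+\text{admissible terms}.
\end{equation}

\textbf{Step 4: The term with $\rho^*$.} The sum in \eqref{source} is $\de_U$ of a function of size $O(\eps^4)$. What remains is
\begin{equation}\label{rest}
\int\{\hat\chi-\varphi,h\}\rho^*=-\frac1{\pi r_0^2}\int_0^{2\pi}\big(h^{(2)}\de_\theta(\chi_6-\varphi)\big)(r_0e^{\ii\theta})\dd\theta+\tO(\eps^8).
\end{equation}
Here we used that, on the circle, the even part of $\de_\theta(\hat\chi-\varphi)$ is $\tO(\eps^6)$ and its odd part is $\tO(\eps^7)$. Only the second Fourier mode of $\de_\theta(\chi_6-\varphi)$ matters.

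The quartic Taylor term of $\chi$ is $\chi_4=\frac\pi a|z|^2\im(g_2z^2)+\kappa|z|^4$. The terms of degree four in \eqref{chieq} read
\[
aL_0\chi_6=\re(g_4z^4)-\de_U\chi_4-\{\chi_4,h^{(2)}\}+O(\eps^4|z|^4).
\]
A bracket of two second modes contains only the modes $0$ and $4$. Hence the second mode of $aL_0\chi_6$ is
\[
|z|^2\im\Big(\big(-\tfrac\pi a\de_U^2A_2+8\kappa A_2\big)z^2\Big)+O(\eps^4|z|^4).
\]
On the circle, the second mode of $\xi_4$ is $\de_U\sigma_2$ plus a real constant $O(\eps^{-2})$ times that of $\de_\theta\chi_6$. The second mode of $\de_\theta\varphi$ is $4\pi r_0^2/a$ times that of $\xi_4$. Altogether, the second mode of $\de_\theta(\chi_6-\varphi)$ on the circle is
\[
\im\big((\alpha_1\de_U^2A_2+\alpha_2\kappa A_2)e^{2\ii\theta}\big)+O(\eps^{10}),
\]
with real constants $\alpha_1,\alpha_2=O(\eps^6)$ which do not depend on $X$. Up to $\tO(\eps^8)$, \eqref{rest} is thus equal to
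\[
-\alpha_1\im(\bar A_2\de_U^2A_2)=-\alpha_1\de_U\im(\bar A_2\de_UA_2).
\]
We have shown that $\int\{\phi-\varphi,h\}\rho^*=\de_Uf+\tO(\eps^8)$ for a function $f(X)$ with $|f|+|\nabla f|\lesssim\eps^4$. Since $\de_Uf=\ddt f(X)+O(\eps^4\bD)$, integrating \eqref{idpatch} proves the proposition.
\end{proof}

\subsection{Proof of part a)}
The range of times is $t\le c\min(\delta^{-1},\eps^{-2}\delta^{-1/3})$. Assume \eqref{B}. As long as $\bD\le\eps^2$, we obtain from \eqref{DH}, \eqref{dH} and Proposition \ref{Ppatch} that $\bD\lesssim\delta+\bM+t(\bD^2+\eps^2\bD^{4/3})$. By \eqref{stab}, $\bM\lesssim\eps^2\bD^{1/2}+\bD/\ell$. Therefore
\[
\bD\le C_2\big(\delta+t(\bD^2+\eps^2\bD^{\frac43})\big)
\]
for some constant $C_2$. For small $c$, continuity gives $\bD\le2C_2\delta$, which is much smaller than $\eps^2$. So \eqref{final2} holds, and $S^4\lesssim\delta^{1/6}+c^2\ell^{-2}$. For small $c$ and $\eps$ this implies $S\le\frac12r_*$, and \eqref{B} persists as in Subsection \ref{close}.\qed

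\subsection{Proof of part b)}
Under \eqref{pvs}, the vector $X_1-X_2$ rotates with the angular velocity
\[
\varpi_0=\frac{a_1+a_2}{2\pi|X_1-X_2|^2},\qquad\de_U\varpi_0=0.
\]
The function $h_i$ depends only on $z$ and $X_1-X_2$, and is invariant under their simultaneous rotation. Thus $\de_Uh_i=-\varpi_0\de_\theta h_i$, and
\[
\Phi_i:=a_i\Gamma+h_i+\tfrac12\varpi_0|z|^2\qquad\text{satisfies}\qquad\T_i\Phi_i=0.
\]
So $d_i=\exp(-2\pi\Phi_i/a_i)$ satisfies \eqref{dprop} on a ball whose radius $r_*$ is a small constant independent of $\eps$. We assume \eqref{B} with this $r_*$. Lemmas \ref{Lstab}, \ref{Lvel} and \ref{Lsupp}, and hence \eqref{M2}, remain available.

We have
\[
a_1a_2|X_1-X_2|^2=(a_1+a_2)\big(a_1|X_1|^2+a_2|X_2|^2\big)-|a_1X_1+a_2X_2|^2,
\]
and the last term is conserved. By \eqref{angular}, $|X_1-X_2|^2$ changes by $O(\bM)$, and so does $H(X)$. Now \eqref{DH} and \eqref{stab} give
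\[
\bD\lesssim\delta+\bM\lesssim\delta+\eps^2\bD^{\frac12}+\bD/\ell,
\]
that is, $\bD+\bM\lesssim\delta$. In particular $|X_1-X_2|\ge\frac32b$, and \eqref{final2} holds. For $t\le c\min(\eps^{-\beta}\ell,\eps^{-4})$ it gives $S^4\lesssim c+o(1)$, so $S\le\frac12r_*$ for small $c$ and $\eps$. All three conditions in \eqref{B} are thus strictly improved, and by continuity they hold on the whole interval.\qed

\end{document}
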